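\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\D{\mathbb{D}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\hh{\hat h_f}
\def\Res{\operatorname{Res}}
\def\Gal{\operatorname{Gal}}

\title[$S$-integral preperiodic points for rational functions]{Effective finiteness of $S$-integral preperiodic points outside a sparse set, for all rational functions}
\author{Claude}
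\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a rational function of degree at least two over a number field, and let $\alpha$ be a non-preperiodic point. Ih's conjecture predicts that only finitely many preperiodic points are $S$-integral relative to $\alpha$. With no local hypothesis on $\alpha$, we prove this effectively outside an exceptional set. The exceptional set does not depend on $S$, and it realises only $O((\log N)^2)$ of the roughly $N^2/2$ portraits (preperiod, period) of length at most $N$. The other $S$-integral preperiodic points have $O(|S|)$ portraits and number at most $\exp(O(q^2))$, where $q$ is the largest norm of a prime in $S$. The constants are independent of $\alpha$. When $\alpha$ is totally Fatou we show that the exceptional set is finite and bound its size. This sharpens Young's effective theorem and extends it from polynomials to rational functions.
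\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Let $K$ be a number field with set of places $M_K$. Throughout, $S\subset M_K$ is a finite set containing the archimedean places. Two points of $\P^1(\overline K)$ are \emph{$S$-integral} relative to each other if no conjugate of one is congruent to a conjugate of the other at a place outside $S$. For $f\in K(z)$ and $\alpha\in\P^1(\overline K)$, write
$$
\cP_{f,S}(\alpha)=\{\beta\in\P^1(\overline K):\beta\text{ is preperiodic for $f$ and $S$-integral relative to }\alpha\}.
$$

\begin{conjecture}[Ih, see \cite{BIR,P}]\label{conj:Ih}
If $\deg f\ge2$ and $\alpha$ is not preperiodic for $f$, then $\cP_{f,S}(\alpha)$ is finite.
\end{conjecture}

Replacing $K$ by $K(\alpha)$, we always assume that $\alpha\in\P^1(K)$.

The conjecture is a theorem of Baker, Ih and Rumely \cite{BIR} for power maps and Latt\`es maps, and of Ih and Tucker \cite{IT} for Chebyshev maps. For the multiplicative group and elliptic curves, Yap \cite{Yap} obtained bounds which are uniform in $\alpha$. In particular he showed that the $S$-integral torsion points of sufficiently large degree form at most $|S|$ Galois orbits. Recent variants concern backward orbits of power maps \cite{PR} and abelian varieties over function fields \cite{dJLS}. All of this work uses an underlying group.

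For a general map, the known results require $\alpha$ to be \emph{totally Fatou}, that is, to lie in the $v$-adic Fatou set of $f$ for every $v\in M_K$. Under this hypothesis Petsche \cite{P} proved the conjecture, and Young \cite[Theorem~1.2]{Y} gave an effective bound for $|\cP_{f,S}(\alpha)|$ when $f$ is a polynomial. The hypothesis keeps the preperiodic points away from $\alpha$. It fails for every $\alpha$ if $f$ has an empty complex Fatou set, and it fails $2$-adically for $f(z)=(z^2-z)/2$ and $\alpha=4$; see \cite[Example~3]{P}.

Here we treat every rational function and every non-preperiodic point. We do not know how to prevent a preperiodic point from lying extremely near $\alpha$. We show instead that this can happen only rarely.

We use the following notation. For $v\in M_K$, the absolute value $|\cdot|_v$ extends the usual real or $p$-adic one, and $w_v=[K_v:\Q_v]/[K:\Q]$. If $v$ is finite, $q_v$ is the size of its residue field. We fix a $K$-embedding $\overline K\subset\C_v$, and give $\C_v^2$ the Euclidean norm if $v$ is archimedean and the maximum norm otherwise. Points of $\P^1(\C_v)$ are always represented by vectors of norm one. The chordal distance is then $|x\wedge y|_v=|x_0y_1-x_1y_0|_v$, and we put
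$$
\lambda_v(x,y)=-\log|x\wedge y|_v\in[0,\infty].
$$
Thus $\beta$ is $S$-integral relative to $\alpha$ exactly when $\lambda_v(\alpha,\beta')=0$ for all $v\notin S$ and all conjugates $\beta'$ of $\beta$. Conjugates, Galois orbits and degrees of points are taken over $K$. Finally, $t^+=\max\{t,0\}$.

\subsection{Main results}
Fix $f\in K(z)$ of degree $d\ge2$. Let $h(f)$ be the height of its vector of coefficients in $\P^{2d+1}$, let $\hh$ be its canonical height, and let $V$ consist of the archimedean places and the places of bad reduction for $f$. Let $\delta_v(\alpha)$ be the infimum of the $v$-adic chordal distances from $\alpha$ to the preperiodic points, and set
$$
\Delta=3+\max_{v\in V}\log\frac1{\delta_v(\alpha)}.
$$
If $\alpha$ is not preperiodic and lies in the $v$-adic Fatou set, then $\delta_v(\alpha)>0$ by \cite[Proposition~2]{P}. So $\Delta$ is finite in the totally Fatou case.

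A preperiodic point $\beta$ has \emph{portrait} $(m,n)$ if $m\ge0$ is minimal such that $f^m(\beta)$ is periodic, and $n$ is the exact period of $f^m(\beta)$. We call $m$, $n$ and $m+n$ the \emph{preperiod}, \emph{period} and \emph{length} of $\beta$. By \cite{Ba}, every portrait with $n\ge4$ occurs. Hence $f$ realises asymptotically $N^2/2$ portraits of length at most $N$.

\begin{theorem}\label{thm:main}
Let $f\in K(z)$ have degree $d\ge2$. There is an effectively computable constant $C$, depending only on $d$, $h(f)$ and $[K:\Q]$, such that for every non-preperiodic $\alpha\in\P^1(K)$ there is a Galois invariant set $\cX=\cX_f(\alpha)$ of preperiodic points with the following properties.
\begin{enumerate}
\item[(a)] For every $S$, the points of $\cP_{f,S}(\alpha)\setminus\cX$ have at most $C|S|$ distinct portraits, and
$$
|\cP_{f,S}(\alpha)\setminus\cX|\le\exp(Cq^2).
$$
Here $q$ is the largest $q_v$ with $v\in S$ finite, and $q=1$ if there is no such $v$.
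\item[(b)] For every $N\ge2$, the points of $\cX$ of length at most $N$ have at most $C(\log N)^2$ distinct portraits. The points of $\cX$ of degree at most $N$ form at most $C(\log N)^2$ Galois orbits.
\item[(c)] If $\alpha$ is totally Fatou, then $|\cX|\le C\Delta\log\Delta$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) prove Conjecture~\ref{conj:Ih}, for all $f$, $\alpha$ and $S$, away from a polylogarithmic set of portraits. They do not prove the full conjecture, since we cannot show that $\cX$ is finite when $\alpha$ lies in a Julia set. In the setting of Petsche and Young we obtain a bound for the whole set, in which the contributions of $S$ and $\alpha$ are separated.

\begin{corollary}\label{cor:Fatou}
Suppose that $\alpha$ is non-preperiodic and totally Fatou. Then, for an effective $C$ depending only on $d$, $h(f)$ and $[K:\Q]$,
$$
|\cP_{f,S}(\alpha)|\le\exp(Cq^2)+C\Delta\log\Delta,
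$$
and the points of $\cP_{f,S}(\alpha)$ have at most $C\bigl(|S|+(\log\Delta)^2\bigr)$ distinct portraits.
\end{corollary}

In \cite{Y} the dependence on $S$ is made explicit for $f(z)=z^2+c$ and $\alpha=0$. For integers $c$ the bound there has the shape $\exp(O(q^3))$, uniformly in $c$ \cite[Corollary~8.3]{Y}.

\begin{remark}
Take $K=\Q$, $f(z)=z^2$ and $\alpha=2$. If $S$ contains a Mersenne prime $2^\ell-1$, then the primitive $\ell$-th roots of unity lie in $\cP_{f,S}(\alpha)$. So the linear dependence on $|S|$ is best possible if there are infinitely many Mersenne primes.
\end{remark}

We also give a bound in the same terms as Young's explicit estimate \cite[Theorem~5.1]{Y}.

\begin{theorem}\label{thm:delta}
Let $f\in K(z)$ have degree $d\ge2$, and let $\alpha\in\P^1(K)$ be a non-preperiodic point lying in the $v$-adic Fatou set for each $v\in S$. Put
$$
H=1+h(f),\qquad\Lambda=\sum_{v\in S}w_v\log\frac1{\delta_v(\alpha)},\qquad A=2+\frac{H(H+\Lambda)}{\hh(\alpha)^2}.
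$$
Then
$$
|\cP_{f,S}(\alpha)|\ll\frac{\Lambda}{\hh(\alpha)}+A(\log A)^2,
$$
where the implied constant is effective and depends only on $d$.
\end{theorem}

The estimate in \cite{Y} involves the number of places of bad reduction, and a power of $1/\delta_v(\alpha)$ at the archimedean places. Here the former does not appear, and the dependence on $\delta_v(\alpha)$ is logarithmic at every place. In particular, the bound is uniform in any family of degree $d$ in which $H+\Lambda\ll\hh(\alpha)$.

Lastly, \cite[Theorem~1.7]{Y} bounds the number of $S$-units of the form $f^i(\alpha)-f^j(\alpha)$ by a quadratic function of $|\cP_{f,S}(\alpha)|$. Counting portraits gives a bound linear in $|S|$.

\begin{corollary}\label{cor:units}
Let $f\in K[z]$ have degree $d\ge2$, and let $\alpha\in K$ be non-preperiodic and totally Fatou. The number of pairs $i>j\ge0$ for which $f^i(\alpha)-f^j(\alpha)$ is an $S$-unit is at most $C\bigl(|S|+(\log\Delta)^2\bigr)$, with $C$ effective and depending only on $d$, $h(f)$ and $[K:\Q]$.
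\end{corollary}

\subsection{Proof strategy and outline of paper}
As in \cite{BIR,P,Y}, we begin by writing $\hh(\alpha)$ as a sum of local terms measuring the proximity of a Galois orbit of preperiodic points to $\alpha$. Section~\ref{sec:prelim} sets this up. In Section~\ref{sec:equi} we use the regularisation of Favre and Rivera-Letelier \cite{FRL}, but retain the energy carried by pairs of very close points. This shows that a large Galois orbit must come near $\alpha$ at some places. It also limits the number of orbits of comparable size which can do so at the same place, in the spirit of Mumford's gap principle \cite{Mu}. Theorem~\ref{thm:delta} is proved there.

Orbits whose degree is much larger than their length need a different argument. In Section~\ref{sec:local} we show that, at any place, the preperiodic points of bounded length which are sufficiently near $\alpha$ have a bounded number of portraits. Attracting cycles cause a difficulty, as they can produce many preperiods near $\alpha$. We deal with it by letting the meaning of ``near'' depend on the distance between the tail and the cycle of the point, which the product formula controls on average. At places of good reduction no restriction on the length is needed, and in Section~\ref{sec:good} we bound the length in terms of $q_v$.

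The set $\cX$ consists of the Galois orbits which are not near $\alpha$ at any place of good reduction. It is an analogue for Galois orbits of the Zsigmondy sets of \cite{IS,FG}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and Corollary~\ref{cor:units} in Section~\ref{sec:units}.

All implied constants are effective. In Sections~\ref{sec:prelim}--\ref{sec:local} they depend only on $d$. From Section~\ref{sec:good} on they may also depend on $h(f)$ and $[K:\Q]$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local estimates}
Put $H=1+h(f)$. When a place $v$ is fixed we often omit it from the notation. Choose a homogeneous lift $\Phi:\C_v^2\to\C_v^2$ of $f$ whose largest coefficient has absolute value $1$. A finite place lies outside $V$ exactly when $|\Res\Phi|=1$. Write
$$
\Phi(x)\wedge\Phi(y)=(x\wedge y)B(x,y).
$$
The coefficients of $B$ are integral quadratic forms in those of $\Phi$. The binary form $B(x,x)$ is, up to sign, the Wronskian of $f$. It has degree $2d-2$ and its zeros are the critical points. Define
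$$
\theta(x,y)=-\log|B(x,y)|,\qquad\eta(x)=\log\|\Phi(x)\|,
$$
$$
G(x)=\sum_{j\ge0}\frac{\eta(f^j(x))}{d^{j+1}}-\frac{\log|\Res\Phi|}{2d(d-1)}.
$$
The next lemma collects standard estimates in terms of a single local constant.

\begin{lemma}\label{lem:basic}
There are real numbers $r=r_v$, with $r_v=0$ for $v\notin V$, $r_v>0$ for $v\in V$, $r_v\ge2$ for archimedean $v$, and $\sum_vw_vr_v\ll H$, such that the following hold on $\P^1(\C_v)$.
\begin{enumerate}
\item[(a)] $\lambda(x,z)\ge\min\{\lambda(x,y),\lambda(y,z)\}-r$.
\item[(b)] $\lambda(f(x),f(y))\ge\lambda(x,y)+\theta(x,y)^+-r$.
\item[(c)] $\theta(x',y')\ge\min\{\theta(x,y),\lambda(x,x'),\lambda(y,y')\}-r$.
\item[(d)] Suppose that $v\in V$, or that $v$ has residue characteristic greater than $d$. Then for each $x$ there is a critical point $c$ with $(2d-2)\lambda(x,c)\ge\theta(x,x)-r$.
\item[(e)] $|G|\le r$. If $k\ge1$ is an integer and $\lambda(x,y)\ge3kr$, then $|G(x)-G(y)|\le2^{1-k}r$.
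\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon=1$ if $v$ is archimedean and $\epsilon=0$ otherwise. Let $b_v$ be the largest absolute value of a coefficient of $B(x,x)$. For $v\in V$ put
$$
r_v=c_d\bigl(\epsilon+\log^+|\Res\Phi|^{-1}+\log^+b_v^{-1}\bigr),
$$
with $c_d$ large. Apply the product formula to the resultant, and to one non-zero coefficient of the Wronskian, of a lift defined over $K$. This gives $\sum_vw_vr_v\ll H$.

We have $\log|\Res\Phi|-O(\epsilon)\le\eta\le O(\epsilon)$, so we may assume $|\eta|\le r/4$. Part (a) is the triangle inequality. Part (b) follows from $\theta\ge-O(\epsilon)$ and the identity
$$
\lambda(f(x),f(y))=\lambda(x,y)+\theta(x,y)+\eta(x)+\eta(y).
$$
Two points $x,x'$ have representatives with $\|x-x'\|\le2^\epsilon e^{-\lambda(x,x')}$, and $B$ and $\Phi$ are $e^{O(\epsilon)}$-Lipschitz on unit vectors. This gives (c).

For (d), factor $B(x,x)=a\prod_i(x\wedge c_i)$ over the $2d-2$ critical points, and note that $|a|\ge e^{-O(\epsilon)}b_v$. If $v\notin V$ has residue characteristic greater than $d$, then the reduction of $f$ is separable, so $b_v=1$.

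In (e), the bound $|G|\le r$ is clear, and we may assume $v\in V$. For $j<k$ we have $\lambda(f^j(x),f^j(y))\ge(2k+1)r$ by (b). Hence $\eta(f^j(x))-\eta(f^j(y))$ vanishes if $v$ is finite, and has size at most $e^{-2kr}$ otherwise. The terms with $j\ge k$ contribute at most $2^{-k}r$.
\end{proof}

We use (a), and the consequence $\lambda(f^j(x),f^j(y))\ge\lambda(x,y)-jr$ of (b), without further comment.

\subsection{Green's functions and heights}
The Arakelov--Green's function of $f$ at $v$ is
$$
g_v(x,y)=\lambda_v(x,y)+G_v(x)+G_v(y);
$$
see \cite[\S3.4]{BR1}. It equals $\lambda_v$ for $v\notin V$. If $L/K$ is finite and $x,y\in\P^1(L)$ are distinct, the product formula gives \cite[Lemma~4.1]{BR1}
\begin{equation}\label{eq:global}
\frac1{[L:K]}\sum_{v\in M_K}w_v\sum_{\sigma:L\hookrightarrow\C_v}g_v(\sigma x,\sigma y)=\hh(x)+\hh(y),
\end{equation}
where $\sigma$ runs over the $K$-embeddings.

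If $v$ is finite, $G_v$ extends continuously to the Berkovich projective line, and $\lambda_v$ also extends \cite{BR}. Let $\zeta_{x,t}$ be the Berkovich point of the disk $\{z:\lambda(x,z)\ge t\}$, where $t>0$. It lies in the closure of this disk, and $\lambda(\zeta_{x,t},\zeta_{y,t})=\min\{\lambda(x,y),t\}$.

Let $\rho$ be a finite real linear combination of uniform measures on circles if $v$ is archimedean, or of Dirac masses at points $\zeta_{x,t}$ if $v$ is finite. Then
\begin{equation}\label{eq:positive}
\iint g_v\,d\rho\,d\rho\ge0.
\end{equation}
Indeed, each function $g_v(x,\cdot)$ has integral zero against the equilibrium measure of $f$ \cite[Corollary~4.13]{BR1}. Subtracting a multiple of that measure reduces \eqref{eq:positive} to the non-negativity of the energy of a signed measure of total mass zero with continuous potentials \cite[Propositions~2.6 and~4.5]{FRL}.

\subsection{The distance from the tail to the cycle}
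Let $\beta$ have portrait $(m,n)$ with $m\ge1$. We call $\gamma=f^{m-1}(\beta)$ the \emph{last tail point} of $\beta$, and write $\gamma^*=f^n(\gamma)$. Then $\gamma^*$ is periodic, $\gamma^*\ne\gamma$ and $f(\gamma^*)=f(\gamma)$. In particular $\theta(\gamma,\gamma^*)=\infty$. Put
$$
\omega_v(\beta)=\lambda_v(\gamma,\gamma^*),
$$
and put $\omega_v(\beta)=0$ if $\beta$ is periodic. Since $\lambda_v\le g_v+2r_v$, formula \eqref{eq:global} for the pair $\gamma,\gamma^*$ shows that every Galois orbit $F$ of preperiodic points satisfies
\begin{equation}\label{eq:omega}
\sum_vw_v\sum_{\beta\in F}\omega_v(\beta)\le2|F|\sum_vw_vr_v.
\end{equation}

\section{Quantitative equidistribution with close pairs}\label{sec:equi}

We first split $g_v$ into a positive semidefinite part and a part concentrated near the diagonal, by the regularisation of \cite{FRL}. Related energy bounds for preperiodic points appear in \cite{Bak,GV}.

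\begin{lemma}\label{lem:kernel}
Let $v\in M_K$, $X\ge3$ and $t=sr$ with $s\ge3\lceil\log_2X\rceil$. There is a symmetric positive semidefinite kernel $\kappa=\kappa_v$ on $\P^1(\C_v)$ such that $\kappa(x,x)\ll t$ and, for $x\ne y$,
$$
(\lambda(x,y)-t)^+-O(r/X)\le g(x,y)-\kappa(x,y)\le(\lambda(x,y)-t+r)^++O(r/X).
$$
\end{lemma}

\begin{proof}
If $v\notin V$, take $\kappa=0$. Let $v\in V$ and $\varepsilon=e^{-t}$. Let $\rho_x$ be the Dirac mass at $\zeta_{x,t}$ if $v$ is finite, and otherwise the uniform probability measure on the circle of chordal radius $\varepsilon$ about $x$. By \eqref{eq:positive}, the kernel $\kappa(x,y)=\iint g\,d\rho_x\,d\rho_y$ is positive semidefinite. By Lemma~\ref{lem:basic}(e),
$$
\kappa(x,y)=I(x,y)+G(x)+G(y)+O(r/X),\qquad I(x,y)=\iint\lambda\,d\rho_x\,d\rho_y.
$$
So it suffices to show, for all $x$ and $y$, that
\begin{equation}\label{eq:I}
\min\{\lambda(x,y),t-r\}\le I(x,y)\le\min\{\lambda(x,y),t\}+O(r/X).
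\end{equation}
For finite $v$ we have $I(x,y)=\min\{\lambda(x,y),t\}$. For archimedean $v$, rotating $x$ to $0$ and using Jensen's formula gives, with $a=|x\wedge z|$,
$$
\int\lambda(\cdot,z)\,d\rho_x=-\log\max\bigl\{a\sqrt{1-\varepsilon^2},\ \varepsilon\sqrt{1-a^2}\bigr\}.
$$
This exceeds $\min\{\lambda(x,z),t\}$ by an amount in $[0,\varepsilon^2]$. Integrate in $z$ against $\rho_y$ and use the same formula again. We obtain the upper bound in \eqref{eq:I}, and also the lower bound when $|x\wedge y|\ge2\varepsilon$. If $|x\wedge y|<2\varepsilon$, then $\lambda(x,z)\ge t-\log3\ge t-r$ on the support of $\rho_y$, and the lower bound follows again.
\end{proof}

\begin{prop}\label{prop:equi}
Let $\alpha\in\P^1(K)$ be non-preperiodic, let $E$ be a Galois invariant set of $M\ge1$ preperiodic points, and let $X\ge\max\{M,3\}$. Put $\tau=3\lceil\log_2X\rceil+1$ and
$$
\nu_v(u)=|\{\beta\in E:\lambda_v(\alpha,\beta)>\tau r_v+u\}|\qquad(u\ge0).
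$$
Then
\begin{gather}
\sum_vw_v\sum_{x\ne y\in E}\bigl(\lambda_v(x,y)-(\tau-1)r_v\bigr)^+\ll HM\log X,\label{eq:pairs}\\
\sum_vw_v\int_0^\infty\nu_v(\nu_v-1)\,du\ll HM\log X,\label{eq:second}\\
M\hh(\alpha)\le\sum_vw_v\int_0^\infty\nu_v\,du+O\bigl(H\sqrt M\log X\bigr).\label{eq:first}
\end{gather}
Moreover, if $T\subset M_K$ and the numbers $U_v\ge0$ satisfy $U=\sum_{v\in T}w_vU_v<\infty$, then
\begin{equation}\label{eq:trunc}
\sum_{v\in T}w_v\int_0^\infty\nu_v\,du\le\sum_{v\in T}w_v\sum_{\beta\in E}\bigl(\lambda_v(\alpha,\beta)-U_v\bigr)^++U+O\bigl(\sqrt{UHM\log X}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:kernel} at every place, with $s=\tau-1$ or $s=\tau+1$. By \eqref{eq:global} we have $\sum_vw_v\sum_{x\ne y\in E}g_v(x,y)=0$. Adding the diagonal terms $\kappa_v(x,x)$ gives
\begin{equation}\label{eq:energy}
\sum_vw_v\sum_{x\ne y\in E}(\lambda_v(x,y)-sr_v)^++\sum_vw_v\sum_{x,y\in E}\kappa_v(x,y)\ll HM\log X.
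\end{equation}
Both terms on the left are non-negative, so the case $s=\tau-1$ gives \eqref{eq:pairs}. Two points counted by $\nu_v(u)$ satisfy $\lambda_v(x,y)>(\tau-1)r_v+u$. Hence \eqref{eq:pairs} implies \eqref{eq:second}.

Now take $s=\tau+1$. By \eqref{eq:global} and Lemma~\ref{lem:kernel},
$$
M\hh(\alpha)=\sum_vw_v\sum_{\beta\in E}g_v(\alpha,\beta)\le\sum_vw_v\int_0^\infty\nu_v\,du+\sum_vw_v\sum_{\beta\in E}\kappa_v(\alpha,\beta)+O(H).
$$
By the Cauchy--Schwarz inequality and \eqref{eq:energy}, the second term on the right is at most
$$
\Bigl(\sum_vw_v\kappa_v(\alpha,\alpha)\Bigr)^{1/2}\Bigl(\sum_vw_v\sum_{x,y\in E}\kappa_v(x,y)\Bigr)^{1/2}\ll H\sqrt M\log X.
$$
This proves \eqref{eq:first}. Finally, $\int_{U_v}^\infty\nu_v\,du\le\sum_{\beta\in E}(\lambda_v(\alpha,\beta)-U_v)^+$, while
$$
\int_0^{U_v}\nu_v\,du\le U_v+\int_0^{U_v}(\nu_v-1)^+du\le U_v+\Bigl(U_v\int_0^\infty\nu_v(\nu_v-1)\,du\Bigr)^{1/2}.
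$$
Summing over $v\in T$, and using Cauchy--Schwarz and \eqref{eq:second}, gives \eqref{eq:trunc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Let $E\subset\cP_{f,S}(\alpha)$ be Galois invariant of finite size $M\ge1$, and let $X=M+2$. Take $T=M_K$, with $U_v=\log(1/\delta_v(\alpha))$ for $v\in S$ and $U_v=0$ otherwise. The double sum on the right of \eqref{eq:trunc} vanishes, so \eqref{eq:first} gives
$$
M\hh(\alpha)\ll\Lambda+\sqrt{H(H+\Lambda)M}\,\log(M+2).
$$
Thus either $M\ll\Lambda/\hh(\alpha)$ or $M\ll A(\log(M+2))^2$. The latter implies $M\ll A(\log A)^2$.
\end{proof}

\section{Bounds on portraits at an arbitrary place}\label{sec:local}

Fix a place $v$ and an integer $N\ge1$. We begin with periods. The following lemma is a version, valid at all places, of the multiplier argument which describes periods under good reduction; see \cite{MS} and \cite[Theorem~2.21]{Si}.

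\begin{lemma}\label{lem:periods}
There is an absolute constant $C_1$ with the following property. Let $b_1,b_2,b_3\in\P^1(\C_v)$ be periodic points with distinct periods $n_1,n_2,n_3\le N$, and suppose that $y=\min_{i\ne j}\lambda(b_i,b_j)>C_1rN^2$. Then some prime $\ell$ dividing $n_1n_2n_3$ satisfies $\log|1/\ell|\ge y-C_1rN^2$.
\end{lemma}

\begin{proof}
Let $n_0=\gcd(n_1,n_2,n_3)$ and $\varphi=f^{n_0}$. Write $n_0\equiv a_2n_2+a_3n_3\pmod{n_1}$ with $0\le a_2,a_3<n_1$. Since $f^{a_2n_2}$ fixes $b_2$, we have $\lambda(f^{a_2n_2}(b_1),b_3)\ge y-rN^2-r$. Applying $f^{a_3n_3}$, which fixes $b_3$, we find that $\lambda(\varphi(b_1),b_1)\ge y-2rN^2-2r$. Hence
\begin{equation}\label{eq:cycles}
\lambda(\varphi^j(b_i),b_1)\ge y-O(rN^2)\qquad(0\le j\le N,\ 1\le i\le3).
\end{equation}

Conjugating by a M\"obius isometry of the chordal distance, assume that $b_1=0$. Call an element of $\C_v$ \emph{small} if its absolute value is at most $\exp(-y+O(rN^2))$. The implied constants in this proof are absolute, and $C_1$ is taken large compared with them. Numerical factors such as $2^N$ occur only if $v$ is archimedean, and they are then absorbed since $r\ge2$. By \eqref{eq:cycles}, the $\varphi$-cycles of the $b_i$ consist of small numbers.

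Let $R=e^{-(N+2)r}$. If $|z|<R$ then $\lambda(\varphi(z),0)>r$, and so $|\varphi(z)|<1$. By Cauchy's estimates, $\mu=\varphi'(0)$ satisfies $|\mu|\le1/R$, and the divided difference of $\varphi$ at two small numbers differs from $\mu$ by a small number. Multiplying such divided differences, we get
\begin{equation}\label{eq:linear}
\varphi^j(z')-\varphi^j(z)=(\mu^j+\text{small})(z'-z)\qquad(0\le j\le N)
\end{equation}
whenever $z$ and $z'$ belong to one of the three cycles.

These cycles have the distinct lengths $n_i/n_0$, so two of the lengths satisfy $1<k<k'$. By \eqref{eq:linear}, $\mu^k-1$ and $\mu^{k'}-1$ are small. Since $\gcd(k,k')$ is a proper divisor of $k'$, it divides $j=k'/\ell$ for some prime $\ell\mid k'$. Then $ak=j+bk'$ for some integers $0\le a,b\le N$. From $\mu^{ak}=\mu^j\mu^{bk'}$ we see that $\mu^j-1$ is small. Take $z$ in the cycle of length $k'$, and let $z'=\varphi^j(z)\ne z$. By \eqref{eq:linear},
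$$
0=\sum_{i=0}^{\ell-1}\bigl(\varphi^{ij}(z')-\varphi^{ij}(z)\bigr)=(\ell+\text{small})(z'-z).
$$
So $\ell$ is small, as required.
\end{proof}

Next, an orbit which shadows a strongly attracting cycle for a long time can only land on it from very near by.

\begin{lemma}\label{lem:double}
Let $\gamma\in\P^1(\C_v)$ have portrait $(1,n)$, and put $\omega=\lambda(\gamma,\gamma^*)$ and $a=(n+2)r$. Suppose that $f^{kn}(z)=\gamma$ for some $k\ge0$, and that $\min\{\omega,\lambda(z,\gamma^*)\}>a$. Then
$$
2^k\bigl(\lambda(z,\gamma^*)-a\bigr)\le\omega.
$$
\end{lemma}

\begin{proof}
Since $\theta(\gamma,\gamma^*)=\infty$, Lemma~\ref{lem:basic}(c) gives, for any $x$,
$$
\theta(x,\gamma^*)\ge\lambda(x,\gamma)-r\ge\min\{\lambda(x,\gamma^*),\omega\}-2r.
$$
By Lemma~\ref{lem:basic}(b), the numbers $e_j=\lambda(f^{jn}(z),\gamma^*)-a$ therefore satisfy
$$
e_{j+1}\ge e_j+\min\{e_j,\omega-a\}.
$$
They are positive and increasing, and $e_k=\omega-a$. Hence $e_{j+1}\ge2e_j$ for $j<k$.
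\end{proof}

Put $C_0=\max\{C_1+2,6d\}$. Fix $\alpha\in\P^1(K)$ and a real number $J\ge2$.

\begin{definition}\label{def:close}
A preperiodic point $\beta\in\P^1(\C_v)$ with portrait $(m,n)$ is \emph{$N$-close at $v$} if $m+n\le N$ and
$$
\lambda_v(\alpha,\beta)>\frac{\omega_v(\beta)}J+\log^+|1/n|_v+C_0r_vN^2.
$$
If $v\notin V$, this inequality does not involve $N$, and a preperiodic point satisfying it is called \emph{close at $v$}.
\end{definition}

\begin{prop}\label{prop:portraits}
The points which are $N$-close at $v$ have at most $C_2\log J$ distinct portraits, where $C_2$ depends only on $d$ and $[K:\Q]$. If $v\notin V$, the same bound holds for the points which are close at $v$.
\end{prop}

\begin{proof}
The second assertion follows from the first by letting $N\to\infty$.

\emph{Step 1: at most four periods occur.} Otherwise there are $N$-close points $\beta_1,\beta_2,\beta_3$ with distinct periods $n_i$, such that $|n_i|<1$ holds either for all $i$ or for none. Lemma~\ref{lem:periods}, applied to $b_i=f^N(\beta_i)$, gives a prime $\ell\mid n_1n_2n_3$ with
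$$
\log|1/\ell|>\min_i\log^+|1/n_i|\ge0.
$$
So $v$ is finite with residue characteristic $\ell$. Then $\ell$ divides every $n_i$, which contradicts the displayed inequality.

From now on we consider only $N$-close points of one period $n$, and count their preperiods. Let $\beta_0$ be such a point with least preperiod $m_0$. We use the following fact about fixed points $b,b'$ of $f^n$:
\begin{equation}\label{eq:unique}
\text{if }\ \theta(b,b)>2rN\ \text{ and }\ \lambda(b,b')>2rN,\ \text{ then }\ b=b'.
\end{equation}
Indeed, $\theta(b,b')>rn$ by Lemma~\ref{lem:basic}(c), while Lemma~\ref{lem:basic}(b) gives $\lambda(b,b')\ge\lambda(b,b')+\theta(b,b')-rn$. This forces $\lambda(b,b')=\infty$.

\emph{Step 2: boundedly many last tail points occur.} Let $\beta$ have preperiod $m>m_0$ and last tail point $\gamma$. The point $b=f^{m-1}(\beta_0)$ is fixed by $f^n$, and $\lambda(\gamma,b)>(C_0-1)rN$. Applying $f^n$, then the triangle inequality, and then Lemma~\ref{lem:basic}(c), we obtain
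\begin{equation}\label{eq:gate}
\begin{gathered}
\lambda(\gamma^*,b)>(C_0-2)rN,\qquad\lambda(\gamma,\gamma^*)>(C_0-3)rN,\\
\theta(\gamma^*,\gamma^*)>(C_0-4)rN.
\end{gathered}
\end{equation}
By \eqref{eq:unique},
\begin{equation}\label{eq:phase}
\gamma^*=f^{m-1}(\beta_0).
\end{equation}

Suppose that Lemma~\ref{lem:basic}(d) applies. As $C_0\ge6d$, there is a critical point $c$ with $\lambda(\gamma^*,c)>3rN$. By \eqref{eq:unique}, $c$ determines $\gamma^*$, so there are at most $2d-2$ possibilities for $\gamma^*$.

Otherwise $r=0$ and $q_v\le d^{[K:\Q]}$. The point $\gamma^*$ is congruent to the $K$-rational point $f^{m-1}(\alpha)$, and by \eqref{eq:unique} it is determined by its residue class. So there are at most $d^{[K:\Q]}+1$ possibilities. In both cases, each $\gamma^*$ arises from at most $d-1$ points $\gamma$.

\emph{Step 3: each $\gamma$ accounts for at most $1+\log_2J$ preperiods greater than $m_0$.} Let $\beta$ and $\beta'$ have the same last tail point $\gamma$, and preperiods $m_0<m<m'$. Put $\omega=\omega_v(\beta)=\omega_v(\beta')$. By \eqref{eq:phase}, $m'-m=kn$ for an integer $k$. The point $z=f^{m-1}(\beta')$ satisfies
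$$
f^{kn}(z)=\gamma,\qquad\lambda(z,\gamma)>\omega/J+(C_0-1)rN.
$$
Since $C_0\ge12$, we have $\omega>8rN$ by \eqref{eq:gate}. With $a=(n+2)r\le3rN$, it follows that $\omega>a$ and
$$
\lambda(z,\gamma^*)-a\ge\min\{\lambda(z,\gamma),\omega\}-4rN\ge\omega/J>0.
$$
Lemma~\ref{lem:double} now gives $2^k\le J$. The three steps together prove the proposition.
\end{proof}

\section{Bounds on lengths at places of good reduction}\label{sec:good}

Implied constants may now depend on $d$, $h(f)$ and $[K:\Q]$. Note that $w_v\ge1/[K:\Q]$, and that a uniformiser $\pi$ at a finite place satisfies
\begin{equation}\label{eq:pi}
w_v\log|1/\pi|_v=\frac{\log q_v}{[K:\Q]}.
\end{equation}
The definition of $r_v$ and the bound $\sum_vw_vr_v\ll1$ thus give $|V|\ll1$ and $r_v\ll1$.

The canonical height differs from the Weil height by $O(1)$. So, by Northcott's theorem, there is an effective integer bound $Z$ for the number of points of $\P^1(K)$ of canonical height at most $1$. Considering $\alpha,f(\alpha),\dots,f^Z(\alpha)$, we see that every non-preperiodic $\alpha\in\P^1(K)$ has $\hh(\alpha)\ge h_0:=d^{-Z}$. For the rest of the paper we take
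$$
J=2+\frac8{h_0}\sum_vw_vr_v\ll1
$$
in Definition~\ref{def:close}. By \eqref{eq:omega}, every Galois orbit $F$ of preperiodic points satisfies
\begin{equation}\label{eq:J}
\sum_vw_v\sum_{\beta\in F}\frac{\omega_v(\beta)}J\le\frac{|F|h_0}4.
\end{equation}

\begin{prop}\label{prop:length}
If $v\notin V$ and $\beta$ is close at $v$, then $\beta$ has length $O(q_v^2)$.
\end{prop}

\begin{proof}
Let $(m,n)$ be the portrait of $\beta$. Write $q=q_v$, let $p$ be the residue characteristic, and let $\pi$ be a uniformiser of the valuation ring $\cO_v$ of $K_v$. The reduction of $\alpha$ has a portrait $(m_0,n_0)$ under the reduction of $f$, with $m_0+n_0\le q+1$. Since $\beta$ is congruent to $\alpha$, we have $n_0\mid n$.

After a change of coordinate in $\mathrm{GL}_2(\cO_v)$, assume that $f^{m_0}(\alpha)=0$. On the open unit disk $\D\subset\C_v$, the map $\varphi=f^{n_0}$ is a power series over $\cO_v$ with $\varphi(0)\in\pi\cO_v$. The point $b=f^{m_0}(\beta)\in\D$ is preperiodic for $\varphi$, and $-\log|b|\ge\lambda(\alpha,\beta)$.

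\emph{Attracting case: $|\varphi'(0)|<1$.} Here $\varphi$ has a fixed point $b_0\in\pi\cO_v$, which attracts all of $\D$. Hence $\varphi^j(b)=b_0$ for large $j$, and $n=n_0$. We may suppose that $m>m_0$. Write $m-1-m_0=kn+i$ with $0\le i<n$. Let $\gamma$ be the last tail point of $\beta$, and put $\omega=\omega_v(\beta)$ and $z=f^i(b)$. Then $f^{kn}(z)=\gamma$ and $\gamma^*=f^i(b_0)$, so
$$
\omega\ge\lambda(z,\gamma^*)\ge\lambda(b,b_0)\ge\min\{\lambda(\alpha,\beta),\log|1/\pi|\}>0.
$$
Since $\lambda(\alpha,\beta)>\omega/J$, Lemma~\ref{lem:double} gives
$$
2^k\le\max\Bigl\{J,\ \frac{\omega}{\log|1/\pi|}\Bigr\}.
$$
The point $\gamma$ solves $f^{n+1}(x)=f(x)$, so it has degree at most $d^{n+1}+d$. By \eqref{eq:omega}, $w_v\omega\ll d^n$. With \eqref{eq:pi} this gives $k\ll n$, and hence $m+n\ll q^2$.

\emph{Indifferent case: $|\varphi'(0)|=1$.} Now $\varphi$ is injective on $\D$, so $b$ is periodic and $m\le m_0$. Put $\psi=\varphi^{q-1}$, so that $\psi'(0)\equiv1\pmod\pi$. Let $k$ be the period of $b$ under $\psi$. Then $k\mid n$ and $n\le q^2k$, so it suffices to show that $k\le4[K:\Q]$.

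Suppose that $k>1$. All divided differences of $\psi$ on $\D$ reduce to $1$. Dividing the identity $\sum_{i<k}(\psi^{i+1}(b)-\psi^i(b))=0$ by $\psi(b)-b$ therefore shows that $p\mid k$. So $p\mid n$, and Definition~\ref{def:close} gives $|b|<|p|\le|\pi|$.

Let $R$ be the valuation ring of $\C_v$, and let $R\langle x\rangle$ be the ring of power series over $R$ whose coefficients tend to zero. The series $\Psi(x)=\pi^{-1/2}\psi(\pi^{1/2}x)$ lies in $R\langle x\rangle$ and is congruent to $x$ modulo $\pi^{1/2}$. So the operator $Q:P\mapsto P\circ\Psi-P$ on $R\langle x\rangle$ has norm at most $|\pi|^{1/2}$. Let $e\ge0$ be the least integer with $p^e>2[K:\Q]/(p-1)$. Then $p^e\le4[K:\Q]$, and the binomial theorem gives
$$
\bigl\|(1+Q)^{p^e}-1\bigr\|\le\max\bigl\{|p||\pi|^{1/2},|\pi|^{p^e/2}\bigr\}<|p|^{1/(p-1)}.
$$
Thus $\Psi^{p^e}(x)\equiv x\pmod{p^c}$ for some $c>1/(p-1)$. Under this condition, Poonen's interpolation theorem \cite[Theorem~1]{Po} provides $P\in R\langle x,j\rangle$ with $P(x,j)=\Psi^{p^ej}(x)$ for all integers $j\ge0$. For $x_0=\pi^{-1/2}b$, the series $P(x_0,j)-x_0$ vanishes at every positive multiple of $k$. By Strassmann's theorem it is zero. Taking $j=1$ gives $k\le p^e$.
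\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need a weak form of Baker's bound \cite{Bak} for the number of preperiodic points in a field. We include a proof to keep track of the constants.

\begin{lemma}\label{lem:degree}
A preperiodic point of degree $D$ and period $n$ satisfies $\log n\ll\log(2D)$.
\end{lemma}

\begin{proof}
Fix an archimedean place $v$. Suppose that $D+1$ points of the cycle lie in a set of chordal diameter at most $e^{-y}$. Each has degree at most $D$. Applying \eqref{eq:pairs} to the union of their Galois orbits, with $X=3D^2$, gives $y\ll\log(2D)$. So for a suitable $y\ll\log(2D)$, every set of diameter at most $e^{-y}$ contains at most $D$ points of the cycle. The sphere is covered by $O(e^{2y})$ such sets.
\end{proof}

Fix a non-preperiodic $\alpha\in\P^1(K)$, write $h=\hh(\alpha)\ge h_0$, and define
$$
\cX=\{\beta\text{ preperiodic}:\text{no conjugate of $\beta$ is close at any place }v\notin V\}.
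$$
Large Galois orbits in $\cX$ are forced to approach $\alpha$ at the places of $V$.

\begin{lemma}\label{lem:V}
There is a constant $D_0$ with $3\le D_0\ll1$ and the following property. Let $E\subset\cX$ be a finite non-empty union of Galois orbits, each of size at least $D_0$. Let $M=|E|$ and $M\le X\le4M$. Then, with $\nu_v$ as in Proposition~\ref{prop:equi},
$$
\sum_{v\in V}w_v\int_0^\infty\nu_v\,du\ge\frac{Mh}2.
$$
\end{lemma}

\begin{proof}
Let $F\subset E$ be a Galois orbit of size $D$ and period $n$. Apply \eqref{eq:trunc} to $F$, with $D$ in place of $X$, $T=M_K\setminus V$ and $U_v=\log|1/n|_v$. By Lemma~\ref{lem:degree}, $U\le\log n\ll\log D$. For $v\in T$ and $\beta\in F$, the definition of $\cX$ gives $(\lambda_v(\alpha,\beta)-U_v)^+\le\omega_v(\beta)/J$. Since $r_v=0$ on $T$, we deduce from \eqref{eq:J} that
$$
\sum_{v\notin V}w_v\sum_{\beta\in F}\lambda_v(\alpha,\beta)\le\frac{Dh}4+O\bigl(\sqrt D\log D\bigr)\le\frac{Dh}3
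$$
if $D_0$ is large enough. So the places outside $V$ contribute at most $Mh/3$ to \eqref{eq:first} for $E$. The error term there is at most $Mh/6$, again if $D_0$ is large enough.
\end{proof}

By Northcott's theorem, only $O(1)$ preperiodic points have degree less than $D_0$. We may ignore them in parts (b) and (c).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $\beta\in\cP_{f,S}(\alpha)\setminus\cX$. Some conjugate $\beta'$ is close at some $v\notin V$. Then $\lambda_v(\alpha,\beta')>0$, so $v\in S$. Conjugates have the same portrait, so Proposition~\ref{prop:portraits} leaves $O(|S|)$ possible portraits for $\beta$. By Proposition~\ref{prop:length}, each has length $O(q^2)$. At most $2d^{m+n}$ points have portrait $(m,n)$, and summing over $m+n\ll q^2$ gives the bound $\exp(O(q^2))$.

(b) We first count Galois orbits. Let $Y\ge D_0$, and let $E$ be the union of the Galois orbits in $\cX$ whose size lies in $[Y,2Y)$. Their number $k$ is finite by Northcott's theorem. We claim that
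\begin{equation}\label{eq:dyadic}
k\ll\log Y.
\end{equation}
Put $X=2kY$ and $j=\lfloor k/(2|V|)\rfloor$. We may assume that $j\ge1$. For each $v\in V$, mark $j$ points of $E$ at which $\lambda_v(\alpha,\cdot)$ is largest. Let $E'$ be the union of the orbits in $E$ with no marked point. There are at least $k/2$ of them, so $X/4\le|E'|\le|E|\le X$.

Let $\nu_v$ and $\nu_v'$ be the counting functions of $E$ and $E'$ for this value of $X$. If $v\in V$ and $\nu_v'(u)>0$, then all $j$ points marked for $v$ are counted by $\nu_v(u)$, so that $\nu_v(u)\ge j+\nu_v'(u)$. Hence $\nu_v(\nu_v-1)\ge j\nu_v'$ for all $u$. Lemma~\ref{lem:V} for $E'$ and \eqref{eq:second} for $E$ give
$$
\frac{jXh}8\le\sum_{v\in V}w_v\int_0^\infty\nu_v(\nu_v-1)\,du\ll X\log X.
$$
Thus $k\ll\log(2kY)$, which implies \eqref{eq:dyadic}. Summing over $Y=2^iD_0\le N$ shows that $\cX$ contains $O((\log N)^2)$ Galois orbits of size at most $N$.

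We now count portraits. Let $F\subset\cX$ be a Galois orbit of size $D\ge D_0$, with period $n$ and length at most $N$. If some point of $F$ is $N$-close at some $v\in V$, then Proposition~\ref{prop:portraits} leaves $O(1)$ possibilities for its portrait. Otherwise, apply \eqref{eq:trunc} to $F$ with $X=D$, $T=V$ and
$$
U_v=\log^+|1/n|_v+C_0r_vN^2.
$$
Here $U\ll N^2$, and $(\lambda_v(\alpha,\beta)-U_v)^+\le\omega_v(\beta)/J$ for $v\in V$ and $\beta\in F$. By Lemma~\ref{lem:V} and \eqref{eq:J},
$$
\frac{Dh}2\le\frac{Dh}4+O\bigl(N^2+N\sqrt{D\log D}\bigr).
$$
Hence $D\ll N^3$. We have just seen that $\cX$ contains $O((\log N)^2)$ orbits of such a size.

(c) Let $E$ be as in Lemma~\ref{lem:V}, with $X=M=|E|$. Apply \eqref{eq:trunc} with $T=V$ and $U_v=\Delta$. The double sum on its right vanishes, so
$$
Mh\ll\Delta+\sqrt{\Delta M\log M}.
$$
Therefore $M\ll\Delta\log\Delta$. As $E$ was arbitrary, $|\cX|\ll\Delta\log\Delta$.
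\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Fatou}]
The bound for $|\cP_{f,S}(\alpha)|$ follows from (a) and (c). Every point of $\cX$ has degree at most $|\cX|\ll\Delta\log\Delta$. By (b), $\cX$ thus consists of $O((\log\Delta)^2)$ Galois orbits, each with a single portrait. The other portraits are counted by (a).
\end{proof}

\section{$S$-units among differences of iterates}\label{sec:units}

We use the link between $S$-units and $S$-integral preperiodic points observed in \cite[Lemma~9.1]{Y}.

\begin{proof}[Proof of Corollary~\ref{cor:units}]
Since $|V|\ll1$, we may assume that $V\subset S$. Suppose that $f^{m+n}(\alpha)-f^m(\alpha)$ is an $S$-unit, where $m\ge0$ and $n\ge1$, and let $v\notin S$. Then $|\alpha|_v\le1$, as otherwise this difference would have absolute value $|\alpha|_v^{d^{m+n}}>1$. Hence $f^{m+n}(\alpha)$ and $f^m(\alpha)$ have distinct reductions at $v$. So no solution of $f^{m+n}(z)=f^m(z)$ is congruent to $\alpha$ at $v$, and all these solutions lie in $\cP_{f,S}(\alpha)$.

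A polynomial of degree at least two has a cycle of every period $n\ge3$ \cite[Theorem~2]{Ba}. A finite completely invariant set contains no point other than $\infty$, unless $f$ is conjugate to $z^d$, when it may contain just one more. So these cycles are not completely invariant, and $f$ also has a fixed point which is not completely invariant. Such a cycle has a non-periodic preimage, and hence iterated preimages of every preperiod.

It follows that $\cP_{f,S}(\alpha)$ contains a point of portrait $(m,n)$ if $n\ne2$, and a point of portrait $(m,1)$ if $n=2$. The number of pairs is therefore at most twice the number of portraits, which is bounded by Corollary~\ref{cor:Fatou}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} I. N. Baker, \textit{Fixpoints of polynomials and rational functions}, J. London Math. Soc. \textbf{39} (1964), 615--622.

\bibitem{Bak} M. Baker, \textit{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. \textbf{13} (2006), 245--257.

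\bibitem{BIR} M. Baker, S. Ih and R. Rumely, \textit{A finiteness property of torsion points}, Algebra Number Theory \textbf{2} (2008), 217--248.

\bibitem{BR1} M. Baker and R. Rumely, \textit{Equidistribution of small points, rational dynamics, and potential theory}, Ann. Inst. Fourier \textbf{56} (2006), 625--688.

\bibitem{BR} M. Baker and R. Rumely, \textit{Potential theory and dynamics on the Berkovich projective line}, American Mathematical Society, 2010.

\bibitem{dJLS} R. de Jong, N. Looper and F. Shokrieh, \textit{Integral torsion points on abelian varieties over function fields}, arXiv:2601.19757.

\bibitem{FG} X. Faber and A. Granville, \textit{Prime factors of dynamical sequences}, J. Reine Angew. Math. \textbf{661} (2011), 189--214.

\bibitem{FRL} C. Favre and J. Rivera-Letelier, \textit{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

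\bibitem{GV} T. Gauthier and G. Vigny, \textit{Quantitative equidistribution of periodic points for rational maps}, arXiv:2505.02608.

\bibitem{IT} S. Ih and T. Tucker, \textit{A finiteness property for preperiodic points of Chebyshev polynomials}, Int. J. Number Theory \textbf{6} (2010), 1011--1025.

\bibitem{IS} P. Ingram and J. H. Silverman, \textit{Primitive divisors in arithmetic dynamics}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 289--302.

\bibitem{MS} P. Morton and J. H. Silverman, \textit{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no. 2, 97--110.

\bibitem{Mu} D. Mumford, \textit{A remark on Mordell's conjecture}, Amer. J. Math. \textbf{87} (1965), 1007--1016.

\bibitem{PR} R. Padhy and S. S. Rout, \textit{Uniform bounds on $S$-integral points in backward orbits}, arXiv:2601.20264.

\bibitem{P} C. Petsche, \textit{$S$-integral preperiodic points for dynamical systems over number fields}, Bull. London Math. Soc. \textbf{40} (2008), 749--758.

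\bibitem{Po} B. Poonen, \textit{$p$-adic interpolation of iterates}, Bull. London Math. Soc. \textbf{46} (2014), 525--527.

\bibitem{Si} J. H. Silverman, \textit{The arithmetic of dynamical systems}, Springer, 2007.

\bibitem{Yap} J. W. Yap, \textit{Uniform bounds on $S$-integral torsion points for $\mathbb{G}_m$ and elliptic curves}, Int. J. Number Theory \textbf{21} (2025); arXiv:2302.01562.

\bibitem{Y} M. Young, \textit{Effective bounds on $S$-integral preperiodic points for polynomials}, arXiv:2206.14252.

\end{thebibliography}

\end{document}
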